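\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mthm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{question}[lemma]{Question}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\red}{\mathrm{red}}

\title{Translated tori in the characteristic varieties\\ of real line arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
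The first characteristic variety of a complex arrangement may have
positive-dimensional components translated by characters of any order. We
prove that for a complexified real arrangement the order is at most $3$, and
that it equals $2$ if the component comes from a multinet. We then give an
infinite family of real arrangements with essential translated tori that
remain irreducible components no matter which lines are added. The least
number of complex lines on which such a torus can occur is shown to be eleven.
\end{abstract}

\section{Introduction}

Let $\A$ be an arrangement of lines in $\CP^2$, with complement $X$. Its first
characteristic variety is
\[
V_1(\A)=\{\rho\in\Hom(\pi_1(X),\C^*)\mid H^1(X,\C_\rho)\neq 0\}
\subset(\C^*)^{|\A|}.
\]
By a \emph{translated torus} of $\A$ we mean a positive-dimensional
irreducible component of $V_1(\A)$ which misses $\one$. By Arapura's theorem
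\cite{Ar}, it is a coset $\rho T$ of a subtorus by a torsion character. Its
\emph{order} is the least $r\ge1$ with $\rho^r\in T$. It is \emph{essential}
if no coordinate is identically $1$ on it.

Suciu \cite{Su02} proved that translated tori exist. His example, on the
deleted $\mathrm{B}_3$ arrangement, is real and has order $2$, and he asked
which other orders are possible. Cohen \cite{Co} realized every order $r\ge2$,
using arrangements defined with $r$-th roots of unity. Dimca \cite{Di} related
translated tori to multiple fibers of pencils, and Denham and Suciu \cite{DS}
gave a general construction from pointed multinets.

The tori in \cite{Su02,Co,DS} share a feature: once a suitable line is added,
they lie in a component through $\one$. Recall that $V_1(\A)\subset V_1(\B)$
whenever $\A\subset\B$, the new coordinates being set equal to $1$. We call a
translated torus of $\A$ \emph{persistent} if it is an irreducible component
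of $V_1(\B)$ for every complex line arrangement $\B\supset\A$. A persistent
torus does not come from a multinet on any larger arrangement.

Our main result shows that Cohen's theorem has no analogue over the reals.

\begin{mthm}\label{thm:real}
Let $\A$ be a complexified real line arrangement. Every translated torus of
$\A$ has order at most $3$. The order is exactly $2$ if the torus is not
persistent, or if no six lines of $\A$ are concurrent.
\end{mthm}

Taking a generic real plane section, one obtains the same bound for real
hyperplane arrangements of any rank. The proof also shows that the
multiplicities of a real multinet are at most $2$, which is sharp. We have not
been able to exclude order $3$ altogether; see Question~\ref{q:three}.

Suciu \cite[Problem 3.12]{Su14} asked whether all translated tori come from
pointed multinets. Liu and Xie \cite{LX} showed that they do not, by means of
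the double star arrangement (Example~\ref{ex:star}). Our second result gives
infinitely many further examples, and shows that theirs is as small as
possible.

\begin{mthm}\label{thm:pers}
\begin{enumerate}
\item[(a)] Let $\PP_n$ consist of the sides and the axes of symmetry of a
regular $4n$-gon. For every $n\ge2$, this arrangement of $8n$ real lines has
an essential, persistent translated torus, of dimension $1$ and order $2$.
\item[(b)] A complex line arrangement with a persistent translated torus has
at least $11$ lines, and this bound is attained.
\end{enumerate}
\end{mthm}

The arrangement $\PP_1$ is the deleted $\mathrm{B}_3$ arrangement, so the
family starts with Suciu's example.

The proof of Theorem~\ref{thm:real} has two steps. A non-linear component of
high multiplicity in the relevant pencil must be inflected at every base point
on it, and the formulas of Pl\"ucker and Klein leave no room for so many
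flexes. A line of multiplicity at least $3$ is then excluded by exhibiting a
sum of squares with a negative value. The idea of constraining such pencils by
counting inflection points is due to Pereira and Yuzvinsky \cite{PY,Yu}. The
use of the intersection form on the blown-up plane goes back to
\cite{LY,FY}.

\section{Characteristic varieties and pencils}

\subsection{Components and orbifold groups}

Two coprime forms $F_0,F_\infty$ of degree $d$ span a pencil, with members
$F_t=F_0-tF_\infty$ and rational map $f=F_0/F_\infty$. The pencil is
\emph{primitive} if its general member is irreducible. We use two standard
remarks.
\begin{enumerate}
\item[(P1)] If $m\ge2$, two distinct members of a primitive pencil are not
both $m$-th powers.
\item[(P2)] If $F_0$ is not a proper power, and the curve $F_0=0$ stays
connected when the base points are removed, then the pencil is primitive.
\end{enumerate}
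The first holds because $A^m-tB^m$ factors. For the second, Bertini's theorem
says that in an imprimitive pencil $F_0$ is a product of at least two members
of another pencil with the same base points. Connectedness forces these
members to coincide.

A member is \emph{completely reducible} if it is a product of linear forms. It
is \emph{special} if it is a product of linear forms and an $m$-th power, for
some $m\ge 2$. Completely reducible members count as special.

A primitive pencil is \emph{adapted} to $\A$ if $k\ge2$ of its members are
supported on $\A$. We always take $F_0,F_\infty$ to be two of these. Then $f$
maps $X$ onto $S=\CP^1\setminus\{k\text{ points}\}$. For $t\in S$, let $m_t$
be the greatest common divisor of the multiplicities of those components of
$F_t$ which are not lines of $\A$. If $m_t>1$, then $F_t$ is special and
non-reduced. The orbifold group of $S$ with these multiplicities is the free
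product $\Pi_f$ of the free group $\F_{k-1}$ and the groups $\Z_{m_t}$. Thus
$\Hom(\Pi_f,\C^*)\cong(\C^*)^{k-1}\times\prod_t\Z_{m_t}$.

\begin{mthm}[\cite{Ar}, \cite{Di}, \cite{ACM}]\label{thm:structure}
An adapted pencil induces an epimorphism $\pi_1(X)\to\Pi_f$. Each connected
component of $\Hom(\Pi_f,\C^*)$ pulls back into $V_1(\A)$, except possibly the
identity component when $k=2$. Every positive-dimensional irreducible
component of $V_1(\A)$ is such a pull-back, for some adapted pencil.
\end{mthm}

In particular, the order of a translated torus divides the least common
multiple of the $m_t$.

\begin{lemma}\label{lem:pers}
Let $W$ be the pull-back of a non-identity component of $\Hom(\Pi_f,\C^*)$.
\begin{enumerate}
\item[(a)] If the pencil has only two completely reducible members, then $W$
is a persistent translated torus, of dimension $1$.
\item[(b)] If every $F_t$ with $m_t>1$ is completely reducible, then $W$ is
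not persistent.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Pull-back of characters is injective, so $\dim W=1$ and $\one\notin W$.
Let $\B\supseteq\A$, and let $W'$ be a component of $V_1(\B)$ containing $W$.
It comes from a pencil $f'$ adapted to $\B$, with base $S'$. Comparing tangent
spaces, we see that the class of $df/f$ lies in $f'^*H^1(S',\C)$. A
logarithmic $1$-form on an arrangement complement is determined by its
cohomology class, so $df/f$ is the pull-back of a form on $S'$. Hence $f$ is
constant on the general fiber of $f'$. Both pencils are primitive, so they
coincide. Therefore $S'$ has two punctures, $\dim W'=1$, and $W'=W$.

(b) Form $\B$ by adding the lines of these members to $\A$. For $\B$, the
orbifold group of the pencil is free of rank at least $2$. Its character group
pulls back to a subtorus of $V_1(\B)$ which contains both $W$ and $\one$.
\end{proof}

\subsection{Base points}\label{subsec:base}

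In this subsection the pencil is primitive, $F_0$ and $F_\infty$ are
completely reducible, and some third member is special. Sums over $p$ run over
the base points. Let $N_p$ be the number of distinct lines of $F_0F_\infty$
through $p$.

\begin{lemma}\label{lem:base}
\begin{enumerate}
\item[(a)] All members have the same multiplicity $n_p$ at $p$, and their
tangent cones are pairwise coprime. Hence
$\sum_p\mult_pC\cdot\mult_pC'=\deg C\cdot\deg C'$ for factors $C,C'$ of
distinct members.
\item[(b)] If $C$ is a non-constant reduced factor of $F_t$, then
$\sum_p(\mult_pC)^2\ge(\deg C)^2$. Equality holds only if $F_t$ is a power of
$C$.
\item[(c)] For $t\ne0,\infty$ we have $N_p\ge 2+n_p-\mult_p(F_t)_{\red}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose, say, that $\mult_pF_0<\mult_pF_\infty$, and let $F_t$ be a third
special member. It has the same tangent cone at $p$ as $F_0$. A line of $F_t$
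through $p$ would therefore divide $F_0$, which is impossible. So the germ of
$F_t$ at $p$ is a power $u^m$, with $m\ge2$. The germ of $F_0$ is its initial
form times a unit, so it too is a power $v^m$, and the initial forms of $u$
and $v$ are proportional. Now $tF_\infty=\prod_{\zeta^m=1}(v-\zeta u)$, and at
least one factor has the same tangent cone as $v$. Thus $F_0$ and $F_\infty$
share a line, a contradiction.

The initial forms of $F_0$ and $F_\infty$ are therefore coprime and of equal
degree. This gives the first assertion, and B\'ezout's theorem gives the
second.

(b) By (a), blowing up each base point once turns $f$ into a morphism whose
fibers are the strict transforms of the members. The fibers are connected,
since the pencil is primitive. By Zariski's lemma \cite[III.8.2]{BHPV}, a
divisor supported on a fiber has self-intersection at most $0$, with equality
only for rational multiples of the fiber. Apply this to the strict transform
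of $C$.

(c) The quotient of the initial forms of $F_0$ and $F_\infty$ is a self-map of
$\CP^1$ of degree $n_p$. The set $\{0,\infty,t\}$ has at most
$N_p+\mult_p(F_t)_\red$ preimages. By the Riemann--Hurwitz formula it has at
least $n_p+2$.
\end{proof}

Take affine coordinates $x,y$ centered at $p$, and put
$E=x\partial_x+y\partial_y$. By Lemma~\ref{lem:base}(a),
\begin{equation}\label{eq:local}
f=\varphi\, e^{U}\quad\text{near }p,
\end{equation}
where $\varphi$ is a quotient of two binary forms of degree $n_p$, and $U$ is
holomorphic with $U(p)=0$. Let $G_t$ be the product of the distinct non-linear
irreducible factors of $F_t$. For a curve branch $\gamma$, write $\eps_\gamma$
for its multiplicity and $\ord_\gamma$ for the order of vanishing along it.

\begin{lemma}\label{lem:euler}
Let $t\neq0,\infty$.
\begin{enumerate}
\item[(a)] The germ $EU$ is divisible by $F_t/G_t$.
\item[(b)] Every branch $\gamma$ of $G_t$ at $p$ satisfies
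$\ord_\gamma(EG_t)\ge n_p\,\eps_\gamma$.
\item[(c)] If some $F_s$ with $s\ne 0,t,\infty$ is special, then
$\ord_\gamma(EG_t)\ge \frac32 n_p\,\eps_\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $E\varphi=0$ and $f-t=F_t/F_\infty$, we have
\[
EU=\frac{Ef}{f}=\frac{F_t}{F_0}
\left(\frac{EF_t}{F_t}-\frac{EF_\infty}{F_\infty}\right).
\]
If $l$ has degree $1$, then $El/l$ is holomorphic at $p$, whether or not $l$
vanishes there. Write $G_t=\prod C_i$, with $C_i$ irreducible of multiplicity
$\mu_i$ in $F_t$, and set $h=EU\cdot G_t/F_t$. Then
\[
F_0h=\sum_i\mu_i\,(EC_i)\,\frac{G_t}{C_i}+G_t\cdot(\text{holomorphic}).
\]
So $F_0h$ and $F_th$ are both holomorphic. The germs $F_0$ and $F_t$ are
coprime, hence $h$ is holomorphic, which proves (a).

On a branch $\gamma$ of $C_i$ the last formula reads $F_0h=\mu_i\,EG_t$. Hence
\[
\ord_\gamma(EG_t)\ge(n_p+\mult_ph)\,\eps_\gamma,
\]
which proves (b). In the situation of (c), the germ $F_s/G_s$ divides $EU$ and
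is coprime to $F_t$, so it divides $h$. Since $G_s^2$ divides $F_s$, this
gives $\mult_ph\ge n_p/2$.
\end{proof}

\subsection{The formulas of Pl\"ucker and Klein}

Let $G$ be a reduced plane curve of degree $g>0$ which contains no line. Let
$g^*$ be the degree of its dual curve. A branch $\gamma$ of $G$, centered at
$q$, meets its tangent line with multiplicity $\eps_\gamma+\beta_\gamma$,
where $\beta_\gamma\ge1$ is the multiplicity of the dual branch. Put
$\kappa_\gamma=\min(\ord_\gamma G_x,\ord_\gamma G_y)$. We drop the subscript
$\gamma$ when it is clear. If $E$ is centered at $q$, then
\begin{equation}\label{eq:branch}
\kappa\ge(\mult_qG-1)\,\eps,\qquad \ord_\gamma(EG)=\kappa+\eps+\beta .
\end{equation}
The inequality is immediate. For the equality, parametrize $\gamma$ by
$x=\tau^\eps$, $y=c\tau^{\eps+\beta}+\cdots$ with $c\neq 0$. Along $\gamma$ we
have $G_x=-G_y\,dy/dx$. So $\kappa=\ord_\gamma G_y$ and
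$EG=G_y\cdot(y-x\,dy/dx)$, and the last factor has order $\eps+\beta$.

The Pl\"ucker formulas for arbitrary singularities are
$g^*=g(g-1)-\sum_\gamma\kappa$ and $\sum_\gamma(\beta-\eps)=3(g^*-g)$.
Together they give
\begin{equation}\label{eq:plucker}
\sum_\gamma(3\kappa+\beta-\eps)=3g(g-2).
\end{equation}

Now suppose that each component of $G$ is defined over $\mathbb{R}$. Let
$a_\gamma=1$ if the tangent line of $\gamma$ is real, and $b_\gamma=1$ if the
center of $\gamma$ is real. Otherwise let these numbers be $0$. Klein's
formula, in the general form due to Schuh (see \cite{Vi}, \cite{Wa}), says
that for an irreducible real curve $C$ of degree at least $2$ the number
\[
\deg C-\sum_{q\in C(\mathbb{R})}
\bigl(\mult_qC-\#\{\text{real branches of $C$ at }q\}\bigr)
\]
is unchanged when $C$ is replaced by its dual. Real branches correspond under
duality. Summing over the components of $G$, we get
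$g^*-g=\sum_\gamma(a\beta-b\eps)$, that is,
\begin{equation}\label{eq:klein}
\sum_\gamma(\kappa+a\beta-b\eps)=g(g-2).
\end{equation}
Every term in \eqref{eq:plucker} and \eqref{eq:klein} is non-negative. Indeed,
at a singular point $\kappa\ge\eps$, while at a smooth point $\eps=1$ and
$b\le a$.

\section{Warm-up examples}

\begin{example}[\cite{Su02}, \cite{Co}]\label{ex:monomial}
For $r\ge2$, take
\[
F_0=x^r(y^r-z^r),\qquad F_\infty=y^r(x^r-z^r),\qquad F_1=z^r(y^r-x^r).
\]
The pencil is primitive by (P2). Let $\A$ consist of all lines of these three
members except $z=0$. Then $\Pi_f=\Z*\Z_r$, and one obtains Cohen's tori of
order $r$. They are not persistent, by Lemma~\ref{lem:pers}(b). The case $r=2$
is the deleted $\mathrm{B}_3$ arrangement.
\end{example}

To write down regular polygons, let $T_n$ be the Chebyshev polynomial, and put
$\varrho^2=x^2+y^2$. Define real forms $P,Q,Z$ of degree $n$ by
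\[
P+iQ=(x+iy)^n,\qquad Z=\varrho^nT_n(z/\varrho).
\]
In polar coordinates, the identity
$T_n(u)-\cos n\theta=2^{n-1}\prod_{j=1}^n\bigl(u-\cos(\theta-2\pi j/n)\bigr)$
gives
\begin{equation}\label{eq:cheb}
Z-P\cos n\alpha-Q\sin n\alpha=2^{n-1}\prod_{j=1}^n
\Bigl(z-x\cos\bigl(\alpha+\tfrac{2\pi j}{n}\bigr)
-y\sin\bigl(\alpha+\tfrac{2\pi j}{n}\bigr)\Bigr).
\end{equation}

\begin{example}[Liu--Xie \cite{LX}]\label{ex:star}
The double star consists of the five diagonals and the five sides of a regular
pentagon, together with the line at infinity. We check that it has a
persistent torus. Put $c=\cos\frac{2\pi}5$ and $c'=\cos\frac{4\pi}5$. Let
$F_0$ and $F_\infty$ be obtained from \eqref{eq:cheb}, with $n=5$ and
$\alpha=0$, on replacing $z$ by $cz$ and by $c'z$. They define the diagonals
and the sides of a pentagon inscribed in the unit circle. Using
$c+c'=-\frac12$ and $cc'=-\frac14$, we find
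\[
F_1=5(c-c')\,z\,(x^2+y^2-z^2)^2 .
\]
The crossings of the diagonals inside the circle are not base points, so the
pencil is primitive by (P2), and $m_1=2$. The base points are the five
vertices, with $n_p=2$, and five points at infinity, with $n_p=1$. On a line
contained in a member, the numbers $n_p$ add up to $5$. Such a line is the
line at infinity, or it joins two vertices. Hence only $F_0$ and $F_\infty$
are completely reducible, and Lemma~\ref{lem:pers}(a) applies.
\end{example}

\section{Orders of translation for real arrangements}

We keep the hypotheses of \S\ref{subsec:base}, and assume in addition that
$F_0$ and $F_\infty$ are products of real linear forms. All base points are
then real.

\begin{lemma}\label{lem:realcomp}
Every irreducible component of a non-reduced member is defined over
$\mathbb{R}$.
\end{lemma}

\begin{proof}
Let $C$ be a component of $F_t$ which differs from its conjugate
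$\overline C$. The two curves have the same multiplicity at each base point,
so $\sum_p(\mult_pC)^2\le(\deg C)^2$ by B\'ezout's theorem. By
Lemma~\ref{lem:base}(b), $F_t=C^\mu$ for some $\mu$. Then
$F_{\bar t}=\overline C{}^{\,\mu}$ is a different member, and $\mu=1$ by (P1).
\end{proof}

The first step deals with non-linear components.

\begin{prop}\label{prop:curves}
Let $F_t$, $t\ne0,\infty$, be a member which is not completely reducible.
Suppose that $G_t^3$ divides $F_t$. Then:
\begin{enumerate}
\item[(a)] $G_t^4$ does not divide $F_t$;
\item[(b)] no member $F_s$ with $s\neq0,t,\infty$ is special;
\item[(c)] at some base point $p$, the curve $G_t$ has a non-real tangent and
$N_p\ge6$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $G=G_t$, $g=\deg G$ and $g_p=\mult_pG$. The components of $G$ are real
by Lemma~\ref{lem:realcomp}, and $\sum_pg_p^2\ge g^2$ by
Lemma~\ref{lem:base}(b). By hypothesis, $n_p\ge3g_p$.

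Suppose that (a) or (b) fails. By Lemma~\ref{lem:euler} and \eqref{eq:branch},
each branch of $G$ at a base point $p$ then satisfies
\[
\kappa+\eps+\beta\ge4g_p\eps,\qquad \kappa\ge(g_p-1)\eps .
\]
Its contribution to the sum of \eqref{eq:plucker} and \eqref{eq:klein} is
$w=4\kappa+(1+a)\beta-2\eps$. If the tangent is real, then
\[
w=2(\kappa+\eps+\beta)+2\kappa-4\eps\ge(10g_p-6)\eps\ge4g_p\eps .
\]
If it is not, the conjugate branch is a second branch at $p$. So $g_p\ge2$,
and
\[
w=(\kappa+\eps+\beta)+3\kappa-3\eps\ge(7g_p-6)\eps\ge4g_p\eps .
\]
The multiplicities of the branches at $p$ add up to $g_p$, and branches away
from the base points contribute non-negatively. Therefore
$4g(g-2)\ge4\sum_pg_p^2\ge4g^2$, which is absurd. This proves (a) and (b).

Now suppose that all tangents of $G$ at base points are real. Each branch at
$p$ satisfies $\kappa+\eps+\beta\ge3g_p\eps$. Its contribution to
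\eqref{eq:klein} is therefore
\[
\kappa+\beta-\eps\ge(3g_p-2)\eps\ge g_p\eps .
\]
This gives $g(g-2)\ge g^2$, again absurd. So some base point $p$ carries a
non-real tangent, and there $g_p\ge2$. Lemma~\ref{lem:base}(c) now gives
$N_p\ge2+2g_p\ge6$.
\end{proof}

The second step deals with lines. The computation is of the kind used in
Stieltjes' electrostatic description of zeros of polynomials.

\begin{prop}\label{prop:lines}
Suppose that three members of a primitive pencil are products of real linear
forms. Then every line occurs in these members with multiplicity at most $2$.
\end{prop}

\begin{proof}
Label the members $F_0,F_1,F_\infty$, and suppose that a line $H$ has
multiplicity $\mu\ge3$ in $F_0$. Choose real affine coordinates in which $H$
is $y=0$ and the base points on $H$ are finite, say $p_j=(\alpha_j,0)$ for
$1\le j\le \nu$. If $\nu=1$, then $n_{p_1}=d\ge3$ by Lemma~\ref{lem:base}(a),
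and every member is a union of lines through $p_1$. This contradicts
primitivity, so $\nu\ge2$.

Let $\Phi(x)$ be the restriction of $f/y^\mu$ to $H$. By \eqref{eq:local},
near $\alpha_j$ it is a non-zero constant times $(x-\alpha_j)^{-\mu}e^{U}$. It
has no other poles, and its zeros are real. Hence
\[
\frac1\mu\,\frac{\Phi'(x)}{\Phi(x)}=\sum_i\frac{w_i}{x-\xi_i}
-\sum_{j}\frac1{x-\alpha_j},\qquad \xi_i\in\mathbb{R},\quad w_i>0 .
\]
By Lemma~\ref{lem:euler}(a), $F_1$ divides $EU$. So $U$ vanishes at $p_j$ to
order at least $n_{p_j}\ge\mu\ge3$. The regular part of $\Phi'/\Phi$ at
$\alpha_j$ therefore vanishes there together with its first derivative:
\[
\sum_i\frac{w_i}{\alpha_j-\xi_i}=\sum_{l\ne j}\frac1{\alpha_j-\alpha_l}=:B_j,
\qquad
\sum_i\frac{w_i}{(\alpha_j-\xi_i)^2}=\sum_{l\ne j}\frac1{(\alpha_j-\alpha_l)^2}.
\]
Let $D=\sum_{j\neq l}(\alpha_j-\alpha_l)^{-2}$, summed over ordered pairs.
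Since $\nu\ge 2$, we have $D>0$. Also $\sum_jB_j^2=D$, because the terms
involving three distinct indices cancel. Using partial fractions, we obtain
\[
0\le\sum_iw_i\Bigl(\sum_j\frac1{\alpha_j-\xi_i}\Bigr)^2
=D+\sum_{j\ne l}\frac{B_j-B_l}{\alpha_l-\alpha_j}
=D-2\sum_jB_j^2=-D,
\]
a contradiction.
\end{proof}

By \cite{FY}, the classes of a multinet whose multiplicities have greatest
common divisor $1$ are completely reducible members of a primitive pencil. So
on a real arrangement such a multinet has multiplicities at most $2$.
Example~\ref{ex:monomial} with $r=2$ attains this bound.

\begin{proof}[Proof of Theorem~\ref{thm:real}]
Let $W$ be a translated torus of $\A$, and take its pencil from
Theorem~\ref{thm:structure}. After rescaling, $F_0$ and $F_\infty$ are
products of real linear forms. If all $m_t\le2$, then $W$ has order $2$.

Suppose that $m_t\ge3$ for some $t$. Then $F_t$ has a component of
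multiplicity at least $3$. By Lemma~\ref{lem:realcomp} and
Proposition~\ref{prop:lines}, $F_t$ is not completely reducible, so
Proposition~\ref{prop:curves} applies. By part (a), $m_t=3$. By part (b),
$m_s=1$ for all $s\ne t$, and $F_0,F_\infty$ are the only completely reducible
members. Thus $W$ has order $3$, and it is persistent by
Lemma~\ref{lem:pers}(a). By part (c), six lines of $\A$ are concurrent.
\end{proof}

\section{Further examples}

\subsection{Regular polygons}

\begin{proof}[Proof of Theorem~\ref{thm:pers}(a)]
Let $P,Q,Z$ be the forms of degree $n$ in \eqref{eq:cheb}. Taking
$n\alpha=0,\frac\pi2,\pi,\frac{3\pi}2$ there, we see that $(P^2-Z^2)(Q^2-Z^2)$
defines the sides of a regular $4n$-gon circumscribed about the unit circle.
Its axes of symmetry are defined by
$4PQ(P^2-Q^2)=\operatorname{Im}(x+iy)^{4n}$. Substituting $P,Q,Z$ in
Example~\ref{ex:monomial} with $r=2$, we get
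\[
F_0=P^2(Q^2-Z^2),\qquad F_\infty=Q^2(P^2-Z^2),\qquad F_1=Z^2(Q^2-P^2).
\]
Note that $P$ and $Q$ vanish together only at the center $O=(0:0:1)$.

Each line of $P=0$ meets each line of $Q^2=Z^2$ at a point other than $O$,
where $F_\infty=-Q^4\ne0$. By (P2) the pencil is primitive, and so it is
adapted to $\PP_n$. The form $Z$ is reduced. Its components are the circles
\[
z^2=(x^2+y^2)\cos^2\frac{(2j-1)\pi}{2n},\qquad 1\le j\le\lfloor n/2\rfloor,
\]
together with the line at infinity if $n$ is odd. None of these belongs to
$\PP_n$, so $m_1=2$. As $n\ge2$, the member $F_1$ is not completely reducible.

Suppose that $F_t=(1-t)P^2Q^2-Z^2(P^2-tQ^2)$ is completely reducible for some
$t\ne0,1,\infty$. It vanishes at $O$, so it contains a line through $O$. In
coordinates $(\tau:z)$ on that line, $P=u\tau^n$ and $Q=v\tau^n$ with
$(u,v)\ne(0,0)$, while $Z=2^{n-1}z^n+\cdots$. The coefficient of
$z^{2n}\tau^{2n}$ in $F_t$ gives $u^2=tv^2$. What remains gives $uv=0$. Hence
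$u=v=0$, a contradiction.

Lemma~\ref{lem:pers}(a) now provides a persistent translated torus of order
$2$, coming from the characters which send the loops around $0,1,\infty$ to
$s,-1,-s^{-1}$. It is parametrized by $s\in\C^*$ as follows:
\[
\begin{array}{c|ccccc}
\text{lines of} & P & Q^2-Z^2 & Q & P^2-Z^2 & P^2-Q^2\\ \hline
\text{coordinate} & s^2 & s & s^{-2} & -s^{-1} & -1
\end{array}
\]
No coordinate is identically $1$, so the torus is essential.
\end{proof}

\subsection{Arrangements with at most ten lines}

\begin{proof}[Proof of Theorem~\ref{thm:pers}(b)]
Example~\ref{ex:star} has $11$ lines. Suppose that $|\A|\le10$ and that $\A$
has a persistent torus. By Lemma~\ref{lem:pers}(b), some member of its pencil,
say $F_1$, has $m_1\ge2$ and is not completely reducible. Put $G=G_1$,
$g=\deg G\ge2$ and $g_p=\mult_pG$. Then $G^2$ divides $F_1$, and every simple
line of $F_1$ belongs to $\A$.

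Call the lines of $F_0F_\infty$ \emph{marked}, and let $N\le10$ be their
number. A marked line is \emph{double} if it has multiplicity $2$ in its
member. Let $\lambda$ be the number of distinct lines of $F_1$, and let
$e=d-\deg(F_1)_\red$, so that $e\ge g$.

The form $(F_0F_\infty)_\red\,df/f$ has coefficients of degree $N-1$, all
divisible by $F_1/(F_1)_\red$. So the foliation defined by the pencil has
degree at most $N-2-e$. A foliation of degree $\delta$ which is not a pencil
of lines has at most $3\delta$ invariant lines \cite{Pe}. As in \cite{PY}, we
conclude that $N+\lambda\le3(N-2-e)$, that is,
\begin{equation}\label{eq:fol}
3e+\lambda\le2N-6 .
\end{equation}
Hence $g\le e\le4$. We shall use three more facts.
\begin{enumerate}
\item[(i)] The numbers $g_p$ add up to $g$ on each marked line. Moreover
$\sum N_pg_p=Ng$, $\sum n_pg_p=dg$, and $N_p\ge2+g_p$. This is
Lemma~\ref{lem:base}.
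\item[(ii)] If $n_p=2$ and $p$ lies on a multiple component of $F_1$, then $p$
lies on at most one double marked line. Indeed, $N_p\ge3$ by
Lemma~\ref{lem:base}(c).
\item[(iii)] If $G$ is irreducible, then $n_pg_p\le g(g-1)$. This follows from
Lemma~\ref{lem:euler}(b), by applying B\'ezout's theorem to $G$ and the
non-zero polynomial $gG-EG$, which has degree at most $g-1$.
\end{enumerate}

\emph{Step 1. It is impossible that $d=6$, $F_1$ is a square, and all
$n_p=2$.} In that case there are nine base points, three on each marked line.
The multiplicities of the marked lines are at most $2$ and add up to $12$, so
at least two of these lines are double. By (ii) they share no base point. They
therefore lie in the same member, say $F_0$, and cover six base points. The
residual conic of $F_0$ is singular at the other three, so it is a double
line. Then $F_0$ is a square, contrary to (P1).

\emph{Step 2. The case $g=2$.} By (iii), $n_p=2$ at each base point on $G$. So
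$G$ has multiplicity $2$, there are $d$ such points, and they lie on no other
component of $F_1$. Each marked line contains two of them. Thus marked lines
have multiplicity at most $2$, and by (ii) at most $d/2$ of them are double.
It follows that $N\ge3d/2$, and so $4\le d\le6$.

If $d=4$, a smooth conic through the four points is contained in the member
through any fifth point of that conic, by B\'ezout's theorem. This contradicts
primitivity. If $d=5$, then $F_1=G^2M$ with $M\in\A$, and $n_p=1$ on $M$.
Every marked line meets $M$, and so is simple. Then $N=10$ and $|\A|\ge11$. If
$d=6$, then $N\ge9$ and $F_1=G^2MM'$ with $M,M'$ linear. By Step~1 these two
lines are distinct, so both belong to $\A$, and again $|\A|\ge11$.

\emph{Step 3. The case $g=3$.} Now $G$ is irreducible, and it has multiplicity
$2$ because $e\le4$. By (iii), $g_p\le1$ for all $p$. By Step~1, $F_1\ne G^2$.
Lemma~\ref{lem:base}(b) then gives at least ten base points on $G$. By (i)
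there are exactly ten, each has $N_p=3$, and $N=10$. Consequently $F_1$ has no
simple line. By Lemma~\ref{lem:base}(c), no multiple line of $F_1$ passes
through one of the ten points. So they all have $n_p=2$, and (i) gives
$3d=20$, which is absurd.

\emph{Step 4. The case $g=4$.} Here $e=4$, so the components of $G$ have
multiplicity $2$ and the lines of $F_1$ are simple. Thus $N+\lambda\le10$, and
\eqref{eq:fol} forces $\lambda=0$ and $N\ge9$. Hence $F_1=G^2$, $d=8$,
$n_p=2g_p$ and $\sum g_p^2=16$. Call $p$ a $j$-point if $g_p=j$. Since $G$
contains no line, $j\le3$. Note that three lines with four points each require
at least nine points.

If there is a $3$-point, the other base points are seven $1$-points. Each of
them lies on at least two marked lines which miss the $3$-point, and each such
line contains four $1$-points. There are then more than two such lines, which
is impossible. So there are $u$ $2$-points and $16-4u$ $1$-points. By (i),
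$8u+3(16-4u)\le4N\le40$, so $u\ge2$. If $u=4$, then $N\le6$, a contradiction.

If $u=2$, then $N=10$, and each $2$-point lies on exactly four marked lines.
At most two marked lines miss both $2$-points, so these eight lines are
distinct. Each of them contains two $1$-points, and so has multiplicity at
most $2$. The multiplicities at a $2$-point add up to $8$, so all eight lines
are double. Every $1$-point lies on two of them, contrary to (ii).

If $u=3$, at most three marked lines join two $2$-points, and every other
marked line contains at least two of the four $1$-points. Since $N\ge9$, the
marked lines are the three sides of the triangle of $2$-points and the six
lines joining pairs of $1$-points. Each of the six contains a $2$-point, so
they meet in opposite pairs at the $2$-points. Through each $1$-point pass one
double line of one member and two simple lines of the other. Thus two opposite
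lines are double. The other four form a quadrilateral, and all lie in one
member, say $F_\infty$. The two double lines lie in $F_0$, and meet at a
$2$-point $p$. As $n_p=4$, both sides of the triangle through $p$ lie in
$F_\infty$. So the third side has multiplicity $4$ in $F_0$. Then $F_0$ is a
square, contrary to (P1).
\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:real} leaves one value of the order undecided.

\begin{question}\label{q:three}
Can a complexified real arrangement have a translated torus of order $3$?
\end{question}

We expect that it cannot. By Proposition~\ref{prop:curves}, the triple curve
of an example would have a pair of conjugate non-real tangents at a base
point. Branches with such tangents may contribute too little to
\eqref{eq:klein}, while ordinary real flexes contribute too little to
\eqref{eq:plucker}. A curve with both kinds of branches escapes our count.

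\begin{question}
Which curves occur as multiple components in the pencils of persistent tori?
\end{question}

The arrangements $\PP_n$ show that the number of non-linear components is
unbounded. All of these components are conics, and we know of no example with
an irreducible multiple component of higher degree.

\end{document}
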